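\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
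\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Weak solutions of Doi--Marrucci--Greco Q-tensor models]{Existence of weak solutions of Doi--Marrucci--Greco Q-tensor models with degenerate mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{76A15, 35Q35, 35K65, 35D30}
\keywords{weak solution, liquid crystal, Doi theory, Bingham closure, degenerate mobility, Faedo--Galerkin}

\begin{abstract}
We prove that the Q-tensor models derived from the Doi--Marrucci--Greco kinetic theory by the \emph{Bingham} or the \emph{quadratic} closure have global weak solutions for all finite-energy data in bounded three-dimensional domains. We work with one elastic constant and without translational diffusion. These models couple the Navier--Stokes equations with a quasilinear system whose mobility degenerates at the boundary of the set of physical Q-tensors, and the existence theory known to us is local in time. We start from the energy-consistent Faedo--Galerkin scheme that Benavides, Nochetto and Shakipov (2026) used for the surface Beris--Edwards model. The $H^2$ bound on which that argument rests is unavailable here. We replace it by a truncated entropy estimate, which makes $\Delta Q$ uniformly integrable. The same estimate yields weak-strong uniqueness.
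\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A nematic liquid crystal is a fluid of rod-like molecules that tend to align with their neighbors. Its local state is usually recorded by the \emph{Q-tensor}, the traceless part of the second moment of the distribution of orientations. A Q-tensor that comes from a probability density has all its eigenvalues above $-1/3$, and is then called \emph{physical}.

Flow equations for $Q$ are obtained in two ways. Phenomenological theories, such as that of Beris and Edwards \cite{BE}, let $Q$ relax at a constant rate toward lower free energy. Molecular theories start from Doi's kinetic equation \cite{Doi}, with the potential of Marrucci and Greco \cite{MG} to account for spatial distortions. One takes the second moment of this equation and expresses the fourth moment in terms of $Q$ by a \emph{closure}. The standard choices are Doi's quadratic closure, used by Feng, Sgalari and Leal \cite{FSL}, and the Bingham closure \cite{CL}, on which Han, Luo, Wang, Zhang and Zhang built their Q-tensor model \cite{HLWZZ}.

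The molecular models have coefficients with a microscopic meaning, but they are harder to analyze. The constant relaxation rate is replaced by a fourth-order \emph{mobility} tensor $\cM_Q$, which multiplies $\Delta Q$ and degenerates when $Q$ approaches the boundary of the physical set. As a result, the energy law does not bound $\Delta Q$ in $L^2$. In the Beris--Edwards theory, that bound is the source of compactness for the Ericksen stress $\nabla Q\odot\nabla Q$. Li, Wang and Zhang \cite{LWZ} proved that the Bingham model has a unique smooth solution for a short time. We know of no global existence result for large data with either closure.

This paper provides such a result. Our starting point is the argument of Benavides, Nochetto and Shakipov \cite{BNS} for the Beris--Edwards model on closed surfaces, which builds on \cite{ADL,GR}. They discretize with Stokes and Laplace eigenfunctions and insert the \emph{projected} molecular field in the stresses, so that the coupling terms cancel exactly in the discrete energy law. If the projected field is also inserted in the mobility, the cancellation survives for any self-adjoint $\cM_Q$. This solves a non-degenerate approximation of the problem.

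The main work is to remove the approximation. We supplement the energy with an entropy estimate, as is done for scalar equations with degenerate mobility \cite{BF,EG}. This bounds $\Delta Q$ only in $L^1$, which does not prevent $\nabla Q$ from concentrating where $Q$ is almost unphysical. The new ingredient is a splitting of $Q$ into the gradient of a convex function supported near the physical boundary and a remainder that the degenerate mobility controls (Lemma~\ref{lem:split}). Combined with a truncation of the entropy, it rules out concentration.

\subsection{Governing equations}
Let $\Omega\subset\R^3$ be a bounded domain of class $C^2$. Let $\bS$ be the space of symmetric traceless $3\times3$ matrices and $\cP$ the orthogonal projection onto $\bS$. We write $A:C=\sum A_{ij}C_{ij}$ and $|A|^2=A:A$, and use the conventions $(\nabla u)_{ij}=\partial_ju_i$, $(\dv\Sigma)_i=\sum_j\partial_j\Sigma_{ij}$ and $(\nabla Q\odot\nabla R)_{ij}=\partial_iQ:\partial_jR$.

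For $Q\in\bS$ we set $M:=Q+\frac13I$ and denote its smallest eigenvalue by $\lambda_{\min}$. The physical set is
\[
\cK:=\{Q\in\bS:\lambda_{\min}>0\}.
\]
It is open and convex, and $|Q|\le1$ on it. A \emph{closure} consists of linear maps $\cT_Q$ on $\R^{3\times3}$, $Q\in\cK$, which stand for the fourth moment, and an \emph{entropy} $S:\cK\to\R$. We set $S=+\infty$ outside $\cK$ and write $S'(Q)\in\bS$ for the gradient.
\begin{itemize}
\item The \emph{Bingham closure}. For $B\in\bS$, let $\av{\cdot}$ denote the mean with respect to the probability density $f_B(m)\propto e^{m\cdot Bm}$ on the unit sphere. The map $B\mapsto\av{m\otimes m}-\frac13I$ is a diffeomorphism of $\bS$ onto $\cK$. Its inverse is the gradient of the Ball--Majumdar potential $S(Q):=\int f_B\log f_B$, which is convex and tends to $+\infty$ at $\partial\cK$ \cite{BM,FRSZ,LWZ}. One sets
\[
\cT_QA:=\av{(m\cdot Am)\,m\otimes m}.
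\]
\item The \emph{quadratic closure}. Here $\cT_QA:=(A:M)M$ and $S(Q):=-\frac12\log\det M$.
\end{itemize}
Given $L>0$ and $\alpha\in\R$, the \emph{mobility}, the \emph{bulk potential} and the \emph{molecular field} are
\[
\cM_QA:=AM-\cT_QA,\qquad F(Q):=S(Q)-\tfrac\alpha2|Q|^2,\qquad H:=L\Delta Q-F'(Q).
\]
The velocity $u$, the pressure $p$ and the Q-tensor satisfy
\begin{subequations}\label{eq:system}
\begin{align}
\partial_tQ+u\cdot\nabla Q&=2\cP\cM_Q(\nabla u+\gamma H),\label{eq:Q}\\
\rho(\partial_tu+u\cdot\nabla u)+\nabla p&=\dv\Sigma,\qquad \dv u=0,\label{eq:u}
\end{align}
\end{subequations}
with constants $\rho,\nu,\gamma>0$ and $\zeta\ge0$, and with the stress
\[
\Sigma:=\nu\nabla u+\zeta\,\cT_Q\nabla u-2\cM_QH-L\,\nabla Q\odot\nabla Q .
\]
Appendix~\ref{app} recalls where \eqref{eq:Q} comes from. We prescribe $u(0)=u_0$ and $Q(0)=Q_0$. On $\partial\Omega$ we impose $u=0$ and one of the conditions
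\[
\text{(D)}\quad Q=Q_b,\qquad\qquad\text{(N)}\quad\partial_nQ=0 .
\]
In case (D), $Q_b\in H^2(\Omega;\bS)$ is the harmonic extension of the boundary datum, and we assume $Q_b(\overline\Omega)\subset\cK$. In case (N) we set $Q_b:=0$. Smooth solutions dissipate the energy
\[
\cE[u,Q]:=\int_\Omega\frac\rho2|u|^2+\frac L2|\nabla Q|^2+F(Q),
\]
as in \eqref{eq:energy} below. We use only the following properties of the closure.

\begin{definition}[admissible closure]\label{def:closure}
A closure is admissible if the following hold.
\begin{enumerate}
\item[(C1)] $\cT_Q$ is self-adjoint and smooth in $Q\in\cK$, $\cT_QI=M$, and $0\le\cT_QA:A\le|AM^{1/2}|^2$ for all $A\in\R^{3\times3}$.
\item[(C2)] $S$ is smooth and convex in $\cK$, tends to $+\infty$ at $\partial\cK$, and $\cM_QS'(Q)=\frac32Q$.
\item[(C3)] There is $c_0>0$ such that $\cM_QA:A\ge c_0\min_{s\in\R}|(A-sI)M^{1/2}|^2$ for all $Q\in\cK$ and all symmetric $A$.
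\end{enumerate}
\end{definition}
Both closures above are admissible (Proposition~\ref{prop:adm}).

\subsection{Related models}
For the Beris--Edwards system with a polynomial bulk potential, global weak solutions were constructed in the whole space in \cite{PZ,ZSX}, in bounded domains in \cite{ADL,GR}, and on closed hypersurfaces in \cite{BNS}. A convergent finite element method is given in \cite{BW}. The Ball--Majumdar potential was incorporated by Wilkinson \cite{Wil}; see \cite{FRSZ} for non-isothermal flows, \cite{DHW} for partial regularity and \cite{LLX} for the anisotropic gradient flow. In all these works the mobility is bounded below by a positive constant and $Q$ belongs to $L^2_tH^2_x$.

For kinetic equations of Doi type, global weak solutions are known in models without the Marrucci--Greco term $\Delta Q$; see \cite{LM,ChL}. For \eqref{eq:system}, the closest result is the local theory of \cite{LWZ}. It is set in $\R^3$, requires smooth data that stay a positive distance from $\partial\cK$, and allows a second elastic constant.

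\begin{remark}[scope]
We treat one elastic constant, because Lemma~\ref{lem:convex} is a property of the Laplacian. We do not know whether Theorem~\ref{thm:exist} holds with two constants, or for the kinetic equation before closure. We also omit translational diffusion, which would turn \eqref{eq:Q} into a fourth-order equation. No restriction is placed on the size of the data or of the coefficients.
\end{remark}

\subsection{Main results}
We write $(\cdot,\cdot)$ for the integral over $\Omega$ of a scalar product, $\|\cdot\|$ for the $L^2(\Omega)$ norm, and $\Omega_t:=(0,t)\times\Omega$. The spaces $L^2_\sigma$ and $H^1_{0,\sigma}$ are the usual closures of the divergence-free test fields, and $C_w$ denotes weak continuity in time. Let $V:=H^1_0(\Omega;\bS)$ in case (D) and $V:=H^1(\Omega;\bS)$ in case (N). The data have \emph{finite energy} if
\[
u_0\in L^2_\sigma,\qquad Q_0\in Q_b+V,\qquad S(Q_0)\in L^1(\Omega).
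\]
The degeneracy of the mobility is measured by the weight
\[
w(Q):=1+Q:S'(Q).
\]
By Lemma~\ref{lem:deg}, it dominates $1/\lambda_{\min}$ and $|S'(Q)|$.

\begin{definition}[weak solution]\label{def:weak}
A pair $(u,Q)$ is a weak solution of \eqref{eq:system} on $[0,T]$ if the following hold.
\begin{enumerate}
\item $Q\in\cK$ a.e.\ in $\Omega_T$, and
\begin{gather*}
u\in C_w([0,T];L^2_\sigma)\cap L^2(0,T;H^1_{0,\sigma}),\qquad Q-Q_b\in C_w([0,T];V),\\
\partial_tQ\in L^2(0,T;L^{3/2}),\qquad w(Q),\ \Delta Q\in L^1(\Omega_T).
\end{gather*}
In particular $H\in L^1(\Omega_T)$. Moreover,
\begin{equation}\label{eq:green}
\int_0^T(\nabla Q,\nabla R)+(\Delta Q,R)=0\qquad\forall R\in L^2(0,T;V)\cap L^\infty(\Omega_T).
\end{equation}
\item Equation \eqref{eq:Q} holds a.e.\ in $\Omega_T$, and $Q(0)=Q_0$.
\item For all $t\in[0,T]$ and all divergence-free $\varphi\in C^1([0,T]\times\overline\Omega)$ that vanish on $\partial\Omega$,
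\begin{equation}\label{eq:mom}
\rho(u(t),\varphi(t))-\rho(u_0,\varphi(0))=\int_0^t\rho(u,\partial_t\varphi)+(\rho\,u\otimes u-\Sigma,\nabla\varphi).
\end{equation}
\item For all $t\in[0,T]$,
\begin{equation}\label{eq:energy}
\cE[u(t),Q(t)]+\int_0^t\nu\|\nabla u\|^2+\zeta(\cT_Q\nabla u,\nabla u)+2\gamma(\cM_QH,H)\le\cE[u_0,Q_0].
\end{equation}
\end{enumerate}
\end{definition}

Thus the equation for $Q$ holds pointwise, and no defect measure appears in the momentum equation.

\begin{thm}[existence of weak solutions]\label{thm:exist}
Consider an admissible closure, for instance the Bingham or the quadratic one, with boundary condition \textup{(D)} or \textup{(N)}. For every $T>0$ and all finite-energy data, \eqref{eq:system} has a weak solution on $[0,T]$.
\end{thm}

\begin{thm}[weak-strong uniqueness]\label{thm:ws}
In the same setting, let $(\wt u,\wt Q)$ be a weak solution such that $\wt u,\wt Q,\nabla\wt Q\in C^1([0,T]\times\overline\Omega)$ and $\wt Q([0,T]\times\overline\Omega)\subset\cK$. Then every weak solution with the same data equals $(\wt u,\wt Q)$ on $[0,T]$.
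\end{thm}

Section~\ref{sec:prelim} collects the pointwise properties of the mobility and some convex analysis. Section~\ref{sec:exist} solves the non-degenerate problem, derives the entropy estimate and proves the two theorems.

\section{Preliminaries on closures and convexity}\label{sec:prelim}

By (C1), $\cM_Q$ is self-adjoint and $0\le\cM_QA:A\le|AM^{1/2}|^2\le|A|^2$. Consequently,
\begin{equation}\label{eq:Mbound}
|\cM_QA|^2\le\cM_QA:A\qquad\forall A\in\R^{3\times3}.
\end{equation}

\begin{proposition}[admissibility]\label{prop:adm}
The quadratic closure is admissible with $c_0=1$, and the Bingham closure with $c_0=1/5$.
\end{proposition}
\begin{proof}
In both cases (C1) follows from the Cauchy--Schwarz inequality, and $\cM_QI=0$.

For the quadratic closure, $S'=-\frac12\cP M^{-1}$ and $\cM_QM^{-1}=I-3M=-3Q$, which gives (C2). The minimum in (C3) equals $|AM^{1/2}|^2-(A:M)^2=\cM_QA:A$.

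For the Bingham closure, let $B=S'(Q)$ and $P_m:=I-m\otimes m$. Then $\cM_QA:C=\av{P_mAm\cdot P_mCm}$. On the sphere, $\nabla f_B=2f_BP_mBm$ and $\dv(P_mCm)=\tr C-3\,m\cdot Cm$. Integration by parts gives $\cM_QB:C=\frac32Q:C$. This is the identity in (C2), which is known \cite{HLWZZ,LWZ}.

To prove (C3), choose coordinates with $B=\diag(b_1,b_2,b_3)$ and $b_1\le b_2\le b_3$. Put $\lambda_i:=\av{m_i^2}$ and $\tau_{ij}:=\av{m_i^2m_j^2}$, so that $\lambda_i=\sum_j\tau_{ij}$. Since $f_B$ is even in each $m_i$, we have $M=\diag(\lambda_i)$ and, for symmetric $A$,
\begin{equation}\label{eq:Bform}
\cM_QA:A=\sum_{i<j}\tau_{ij}(A_{ii}-A_{jj})^2+\sum_{i<j}(\lambda_i+\lambda_j-4\tau_{ij})A_{ij}^2 .
\end{equation}
Let $i<j$, and let $k$ be the third index. Apply the rotation field $m_j\partial_i-m_i\partial_j$ to $m_i^3m_jf_B$ and to $m_im_jm_k^2f_B$, and integrate over the sphere. This gives
\[
3\tau_{ij}-\tau_{ii}=2(b_j-b_i)\av{m_i^4m_j^2}\ge0,\qquad
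\tau_{jk}-\tau_{ik}=2(b_j-b_i)\av{m_i^2m_j^2m_k^2}\ge0 .
\]
Hence $\tau_{ii}\le3\tau_{i3}$ and $\tau_{12}\le\tau_{i3}$ for $i=1,2$, and so $\lambda_i\le5\tau_{i3}$.

Next write $(m_j,m_i)=r(\cos\phi,\sin\phi)$. For fixed $m_k$, the density is proportional to $e^{\beta\cos2\phi}$ with $\beta\ge0$. Expanding the exponential shows that $\int_0^{2\pi}e^{\beta\cos2\phi}\cos4\phi\,d\phi\ge0$. Therefore
\[
4\tau_{ij}=\tfrac12\av{r^4(1-\cos4\phi)}\le\tfrac12\av{r^4}\le\tfrac12(\lambda_i+\lambda_j).
\]
Inserting these bounds in \eqref{eq:Bform} yields $\cM_QA:A\ge\frac15|(A-A_{33}I)M^{1/2}|^2$.
\end{proof}

From now on we fix an admissible closure. The sublevel sets of $S$ are compact convex subsets of $\cK$, so $w$ is bounded on each of them.

\begin{lemma}[size of the degeneracy]\label{lem:deg}
There is $C=C(c_0)$ such that, for all $Q\in\cK$ and $A\in\bS$,
\[
w\ge1,\qquad \lambda_{\min}^{-1}\le24\,w,\qquad |A|^2\le C\,w\;\cM_QA:A,\qquad |S'(Q)|\le C\,w .
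\]
\end{lemma}
\begin{proof}
By (C2),
\begin{equation}\label{eq:fisher}
\cM_QS':S'=\tfrac32\,Q:S'=\tfrac32(w-1),
\end{equation}
so $w\ge1$. Let $e$ be a unit eigenvector for $\lambda_{\min}$ and put $E:=e\otimes e$. Then $\cM_QE:E\le\lambda_{\min}$ and $\cM_QS':E=\frac32(\lambda_{\min}-\frac13)$. The Cauchy--Schwarz inequality for $\cM_Q$ gives
\[
\tfrac32\big(\tfrac13-\lambda_{\min}\big)^2\le\lambda_{\min}(w-1).
\]
This proves the second bound if $\lambda_{\min}\le\frac16$, and the bound is trivial otherwise. For traceless $A$ we have $|A-sI|\ge|A|$, so (C3) gives $\cM_QA:A\ge c_0\lambda_{\min}|A|^2$. This is the third bound. The fourth is the third with $A=S'$.
\end{proof}

For $\delta\in(0,1)$, let $P_\delta$ be the nearest-point projection of $\bS$ onto
\[
\cK_\delta:=(1-\delta)\overline\cK=\{\lambda_{\min}\ge\delta/3\}.
\]
The function $\Psi_\delta:=\frac1{2\delta}\dist(\cdot,\cK_\delta)^2$ is convex. Its gradient $\Psi_\delta'(Q)=(Q-P_\delta Q)/\delta$ is Lipschitz and vanishes on $\cK_\delta$.

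\begin{lemma}[splitting of $Q$]\label{lem:split}
For $Q\in\cK$, write $Q=\Psi_\delta'(Q)+\Theta_\delta(Q)$. Then $|\Psi_\delta'(Q)|\le1$, and
\[
|\Theta_\delta(Q):A|\le\frac1{\delta\sqrt{c_0}}\,(\cM_QA:A)^{1/2}\qquad\forall A\in\bS .
\]
\end{lemma}
\begin{proof}
Since $(1-\delta)Q\in\cK_\delta$, we have $|\Psi_\delta'(Q)|\le|Q|\le1$.

Let $M=\diag(\lambda_i)$. Choose $\kappa\ge0$ such that $M_\delta:=\diag(\max\{\lambda_i-\kappa,\delta/3\})$ has trace one. Then $M-M_\delta=\kappa I-N$, where $N\ge0$ and $N:(M_\delta-\frac\delta3I)=0$. For every symmetric $M'\ge\frac\delta3I$ of trace one,
\[
(M-M_\delta):(M'-M_\delta)=-N:(M'-\tfrac\delta3I)\le0 .
\]
Hence $P_\delta Q=M_\delta-\frac13I$, and $\delta\Theta_\delta=P_\delta Q-(1-\delta)Q$ is diagonal with entries
\[
(\lambda_i-\kappa-\delta/3)_+-(1-\delta)\lambda_i\in[-\lambda_i,\lambda_i].
\]
Thus $|\Theta_\delta M^{-1/2}|^2\le\delta^{-2}\sum\lambda_i=\delta^{-2}$. As $\Theta_\delta$ is traceless, for every $s\in\R$,
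\[
|\Theta_\delta:A|=\big|(\Theta_\delta M^{-1/2}):((A-sI)M^{1/2})\big|\le\delta^{-1}|(A-sI)M^{1/2}| .
\]
We conclude by (C3).
\end{proof}

\begin{lemma}[convex test functions]\label{lem:convex}
Let $Q$ be as in item (1) of Definition~\ref{def:weak}. Let $\Psi:\bS\to\R$ be convex with locally Lipschitz gradient, and in case \textup{(D)} assume $\Psi'(Q_b)\equiv0$. Then $\int_{\Omega_t}\Psi'(Q):\Delta Q\le0$ for all $t\in[0,T]$.
\end{lemma}
\begin{proof}
The function $R=\mathbf 1_{(0,t)}\Psi'(Q)$ is admissible in \eqref{eq:green}. Since $\Psi'$ is monotone, difference quotients give $\partial_j[\Psi'(Q)]:\partial_jQ\ge0$ a.e.
\end{proof}

\begin{lemma}[weak limits with variable coefficients]\label{lem:weak}
Let $\cN_j$ be uniformly bounded measurable fields of nonnegative self-adjoint maps on $\R^{3\times3}$, with $\cN_j\to\cN$ a.e.\ in $\Omega_t$. If $Z_j\rightharpoonup Z$ in $L^1(\Omega_t)$, then $\cN_jZ_j\rightharpoonup\cN Z$ in $L^1(\Omega_t)$, and $\int\cN Z:Z\le\liminf\int\cN_jZ_j:Z_j$.
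\end{lemma}
\begin{proof}
The $Z_j$ are uniformly integrable by the Dunford--Pettis theorem, so the first claim follows from Egorov's theorem. For the second, pass to the limit in $\cN_jZ_j:Z_j\ge2\cN_jZ_j:Y-\cN_jY:Y$ with $Y=Z\mathbf 1_{\{|Z|\le r\}}$, and let $r\to\infty$.
\end{proof}

As in \cite{Wil}, we regularize $S$ by its Moreau--Yosida envelopes
\[
S_k(Q):=\min_{P\in\bS}\big\{S(P)+\tfrac k2|Q-P|^2\big\},
\]
and we call the minimizer $J_kQ\in\cK$. We use the following standard facts \cite[Chapter II]{Bre}.
\begin{itemize}
\item $S_k$ is convex, $S_k\uparrow S$ on $\bS$, and $S(J_kQ)\le S_k(Q)$.
\item $J_k$ is $1$-Lipschitz, and $S_k'(Q)=k(Q-J_kQ)=S'(J_kQ)$ is $k$-Lipschitz.
\item On $\cK$ we have $S_k'\to S'$ and $|S_k'|\le|S'|$.
\end{itemize}
In particular, $S_k'$ is bounded and Lipschitz on each sublevel set of $S$, uniformly in $k$. Since $S_k(Q)\ge\inf S+\frac k2(|Q|-1)_+^2$, the potential $F_k:=S_k-\frac\alpha2|\cdot|^2$ satisfies $F_k(Q)\ge|Q|^2-C$ for all large $k$, with $C$ independent of $k$.

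\section{Existence of weak solutions}\label{sec:exist}

Let $\eps_0:=\gamma/(1+|\alpha|)$. For $\eps\in[0,\eps_0]$ we replace \eqref{eq:Q} by
\begin{equation}\label{eq:Qeps}
\partial_tQ+u\cdot\nabla Q=2\cP\cM_Q(\nabla u+\gamma H)+\eps H .
\end{equation}
An \emph{$\eps$-solution} is defined as in Definition~\ref{def:weak}, with \eqref{eq:Qeps} in place of \eqref{eq:Q} and with $\eps\int_0^t\|H\|^2$ added to the left-hand side of \eqref{eq:energy}. If $\eps>0$, we also require $Q\in L^2(0,T;H^2)$ and $S'(Q)\in L^2(\Omega_T)$. A $0$-solution is a weak solution.

We construct $\eps$-solutions in Sections~\ref{sec:FG} and~\ref{sec:energy}. Section~\ref{sec:entropy} contains the entropy estimate. The theorems are proved in Sections~\ref{sec:proof1} and~\ref{sec:proof2}.

\subsection{Faedo--Galerkin method}\label{sec:FG}
Fix $\eps>0$ and a large $k$. For $Q\in\bS$, put $\cM^k_Q:=\cM_{P_{1/k}Q}$ and $\cT^k_Q:=\cT_{P_{1/k}Q}$. These maps are continuous in $Q$, self-adjoint, nonnegative and of norm at most one.

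Let $\cV_n$ be the span of the first $n$ eigenfunctions of the Stokes operator. Let $\cQ_n\subset V$ be the span of the first $n$ eigenfunctions of $-\Delta$ with the homogeneous version of (D) or (N), and let $\pi_n$ be the $L^2$-projection onto $\cQ_n$. We seek $u^n(t)\in\cV_n$ and $Q^n(t)\in Q_b+\cQ_n$. Following \cite{BNS}, we use the projected molecular field
\begin{equation}\label{eq:Hn}
H^n:=\pi_n\big(L\Delta Q^n-F_k'(Q^n)\big)=L\Delta Q^n-\pi_nF_k'(Q^n).
\end{equation}
The second equality holds because $Q_b$ is harmonic and $\Delta\cQ_n\subset\cQ_n$. With $\cM^k$ and $\cT^k$ evaluated at $Q^n$, we require, for all $A\in\cQ_n$ and $\varphi\in\cV_n$,
\begin{subequations}\label{eq:gal}
\begin{align}
(\partial_tQ^n+u^n\cdot\nabla Q^n,A)&=2\big(\cM^k(\nabla u^n+\gamma H^n),A\big)+\eps(H^n,A),\label{eq:galQ}\\
\rho(\partial_tu^n+u^n\cdot\nabla u^n,\varphi)&=-\big(\nu\nabla u^n+\zeta\cT^k\nabla u^n-2\cM^kH^n,\nabla\varphi\big)-(H^n,\varphi\cdot\nabla Q^n).\label{eq:galu}
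\end{align}
\end{subequations}
The initial values are the $L^2$-projection of $u_0$ onto $\cV_n$ and $Q_b+\pi_n(Q_0-Q_b)$. Peano's theorem gives a local solution.

\subsection{Energy law and the non-degenerate problem}\label{sec:energy}
Let $\cE_k$ denote $\cE$ with $F_k$ in place of $F$.

\begin{proposition}[discrete energy law]\label{prop:law}
Solutions of \eqref{eq:gal} exist for all times and satisfy
\[
\frac d{dt}\cE_k[u^n,Q^n]+\nu\|\nabla u^n\|^2+\zeta(\cT^k\nabla u^n,\nabla u^n)+2\gamma(\cM^kH^n,H^n)+\eps\|H^n\|^2=0 .
\]
\end{proposition}
\begin{proof}
Since $\partial_tQ^n\in\cQ_n$,
\[
(\partial_tQ^n,H^n)=-\frac d{dt}\int_\Omega\frac L2|\nabla Q^n|^2+F_k(Q^n).
\]
Take $\varphi=u^n$ in \eqref{eq:galu} and subtract \eqref{eq:galQ} with $A=H^n$. The two terms $(H^n,u^n\cdot\nabla Q^n)$ cancel. So do $2(\cM^kH^n,\nabla u^n)$ and $2(\cM^k\nabla u^n,H^n)$, by self-adjointness. This gives the identity. As $\cE_k$ is coercive, the solution is global.
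\end{proof}

\begin{proposition}[non-degenerate problem]\label{prop:eps}
For every $\eps\in(0,\eps_0]$ and all finite-energy data, there is an $\eps$-solution on $[0,T]$.
\end{proposition}
\begin{proof}
\emph{The limit $n\to\infty$.} The initial energies converge to $\cE_k[u_0,Q_0]\le\cE[u_0,Q_0]$. Proposition~\ref{prop:law} therefore bounds $u^n$ in $L^\infty L^2\cap L^2H^1$, $Q^n$ in $L^\infty H^1$, and $H^n$ in $L^2L^2$. By \eqref{eq:Hn}, the Lipschitz continuity of $F_k'$ and elliptic regularity, $Q^n$ is bounded in $L^2H^2$.

Let $X\subset H^2\subset L^\infty$ be the domain of the Stokes operator. The two projections are uniformly bounded on $V$ and on $X$, respectively. We also have
\begin{gather*}
|(u^n\cdot\nabla Q^n,A)|\le\|u^n\|_{L^6}\|\nabla Q^n\|\,\|A\|_{L^3},\\
|(u^n\cdot\nabla u^n,\varphi)|+|(H^n,\varphi\cdot\nabla Q^n)|\le\big(\|u^n\|\,\|\nabla u^n\|+\|H^n\|\,\|\nabla Q^n\|\big)\|\varphi\|_{L^\infty}.
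\end{gather*}
Hence $\partial_tQ^n$ is bounded in $L^2V'$ and $\partial_tu^n$ in $L^2X'$. By the Aubin--Lions--Simon theorem \cite{Sim}, along a subsequence,
\begin{equation}\label{eq:conv}
u^n\to u\ \text{ in }L^2L^2\cap C_wL^2,\qquad Q^n\to Q\ \text{ in }L^2H^1\cap C([0,T];L^2)\text{ and a.e.}
\end{equation}
Moreover $\nabla u^n\rightharpoonup\nabla u$ and $H^n\rightharpoonup H:=L\Delta Q-F_k'(Q)$ in $L^2L^2$.

These convergences and Lemma~\ref{lem:weak} allow us to pass to the limit in \eqref{eq:gal} and in the integrated energy law. For $\varphi\in H^1_{0,\sigma}$ and a.e.\ $t$,
\[
(H,\varphi\cdot\nabla Q)=L(\Delta Q,\varphi\cdot\nabla Q)=-L(\nabla Q\odot\nabla Q,\nabla\varphi).
\]
Both $u\otimes u$ and $\nabla Q\odot\nabla Q$ lie in $L^{4/3}L^2$, so the momentum equation extends by density to test functions in $H^1_{0,\sigma}$. We obtain a pair $(u^k,Q^k)$ that satisfies \eqref{eq:green}, \eqref{eq:mom}, \eqref{eq:Qeps} and the energy inequality, with $F_k,\cM^k,\cT^k$ in place of $F,\cM,\cT$.

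\emph{The limit $k\to\infty$.} The energy bounds are uniform in $k$. Write $Q=Q^k$ and $H=H^k$. Since $S_k'(Q)-S_k'(Q_b)\in V$ and $S_k'$ is monotone,
\begin{align*}
L\|\Delta Q\|^2&=(H-\alpha Q+S_k'(Q_b),\Delta Q)-\big(\nabla[S_k'(Q)-S_k'(Q_b)],\nabla Q\big)\\
&\le\|H-\alpha Q+S_k'(Q_b)\|\,\|\Delta Q\|+\|\nabla[S_k'(Q_b)]\|\,\|\nabla Q\| .
\end{align*}
The functions $S_k'(Q_b)$ are bounded in $H^1$. So $Q^k$ is bounded in $L^2H^2$, and then $S_k'(Q^k)$ is bounded in $L^2L^2$. The time derivatives are bounded as before, and a subsequence converges as in \eqref{eq:conv} to some $(u,Q)$.

For every $t$ and every fixed $j$ we have $\liminf_k\int_\Omega S_k(Q^k(t))\ge\int_\Omega S_j(Q(t))$. Letting $j\to\infty$ gives $\liminf_k\int_\Omega S_k(Q^k(t))\ge\int_\Omega S(Q(t))$. In particular $Q\in\cK$ a.e.

Along a further subsequence, $J_kQ^k=Q^k-S_k'(Q^k)/k\to Q$ a.e. Hence $S_k'(Q^k)=S'(J_kQ^k)\to S'(Q)$ a.e., and therefore weakly in $L^2L^2$. Likewise $\cM^k_{Q^k}\to\cM_Q$ and $\cT^k_{Q^k}\to\cT_Q$ a.e. By Lemma~\ref{lem:weak}, the limit is an $\eps$-solution.
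\end{proof}

\subsection{The truncated entropy estimate}\label{sec:entropy}
The $H^2$ bound above is lost as $\eps\to0$. For an $\eps$-solution we work instead with
\[
a:=(\cM_Q\Delta Q:\Delta Q)^{1/2}.
\]
Since $L\Delta Q=H+S'(Q)-\alpha Q$, identity \eqref{eq:fisher} and Lemma~\ref{lem:deg} give
\begin{equation}\label{eq:a}
a^2\le C(\cM_QH:H+w),\qquad|\Delta Q|\le C\sqrt w\,a .
\end{equation}
In particular $a\in L^2(\Omega_T)$. Put $\ell_0:=\max S(Q_b)$, and fix $\delta_0\in(0,\frac12)$ with $Q_b(\overline\Omega)\subset\cK_{\delta_0}$.

\begin{proposition}[truncated entropy estimate]\label{prop:entropy}
Let $(u,Q)$ be an $\eps$-solution with $\eps\in[0,\eps_0]$. For all $\ell\ge\ell_0$, $\delta\in(0,\delta_0]$ and $t\in[0,T]$,
\begin{multline}\label{eq:entropy}
\int_{\Omega_t\cap\{S(Q)\ge\ell+1\}}w\le C\int_\Omega(S(Q_0)-\ell)_++C\int_{\Omega_t\cap\{S(Q)>\ell\}}\Big(1+|\nabla u|+\frac a\delta\Big)\\
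+C\int_{\Omega_t\cap\{S(Q)\le\ell+1,\ Q\notin\cK_\delta\}}\sqrt w\,a ,
\end{multline}
where $C$ depends only on $\gamma$, $L$, $\alpha$ and $c_0$.
\end{proposition}
\begin{proof}
By \eqref{eq:Qeps}, self-adjointness and (C2),
\begin{equation}\label{eq:chain}
\begin{aligned}
S':(\partial_tQ+u\cdot\nabla Q)&=3Q:(\nabla u+\gamma H)+\eps S':H\\
&=3Q:\nabla u+3\gamma\alpha|Q|^2-(3\gamma-\eps\alpha)\,Q:S'\\
&\qquad+3\gamma L\,Q:\Delta Q+\eps L\,S':\Delta Q-\eps|S'|^2 .
\end{aligned}
\end{equation}
Every term on the right is integrable over $\Omega_T$.

Let $g(s):=\min\{(s-\ell)_+,1\}$ and $g_r(s):=g(s)\min\{(r-s)_+,1\}$. Let $G$ and $G_r$ be their primitives that vanish at $\ell$. The function $G_r\circ S$ is constant near $\partial\cK$, so it extends to a Lipschitz $C^1$ function on $\bS$. Since $u(s)\in H^1_{0,\sigma}$ for a.e.\ $s$, the chain rule gives
\[
\int_\Omega G_r(S(Q(t)))-\int_\Omega G_r(S(Q_0))=\int_{\Omega_t}g_r(S(Q))\,S':(\partial_tQ+u\cdot\nabla Q).
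\]
We drop the first term, which is nonnegative, insert \eqref{eq:chain} and let $r\to\infty$. Recall that $Q:S'\ge0$ and $\eps\alpha\le\gamma$. Writing $g$ for $g(S(Q))$, we obtain
\begin{multline}\label{eq:ent1}
2\gamma\int_{\Omega_t}g\,Q:S'\le\int_\Omega(S(Q_0)-\ell)_++C\int_{\Omega_t}g\,(1+|\nabla u|)\\
+3\gamma L\int_{\Omega_t}g\,Q:\Delta Q+\eps L\int_{\Omega_t}g\,S':\Delta Q .
\end{multline}

The last term is nonpositive. To see this for $\eps>0$, apply Lemma~\ref{lem:convex} to the convex function $G\circ S_k$. Its gradient vanishes at $Q_b$, because $S_k(Q_b)\le\ell$. Then let $k\to\infty$, with the dominating function $|S'(Q)||\Delta Q|\in L^1$.

The remaining term has no sign, because $g\,Q$ need not be the gradient of a convex function. Here we use Lemma~\ref{lem:split} and write
\[
g\,Q:\Delta Q=\Psi_\delta'(Q):\Delta Q+g\,\Theta_\delta(Q):\Delta Q-(1-g)\,\Psi_\delta'(Q):\Delta Q .
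\]
The first summand has nonpositive integral, by Lemma~\ref{lem:convex}. The second is at most $Cg\,a/\delta$. The third vanishes unless $S(Q)\le\ell+1$ and $Q\notin\cK_\delta$, and it is at most $|\Delta Q|\le C\sqrt w\,a$. Inserting these bounds in \eqref{eq:ent1} gives \eqref{eq:entropy}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exist}: existence of weak solutions}\label{sec:proof1}
Take a sequence $\eps\to0$, and let $(u^\eps,Q^\eps)$ be given by Proposition~\ref{prop:eps}. We write $w^\eps$, $a^\eps$, $H^\eps$ and $\cM^\eps$ for the associated quantities. Constants do not depend on $\eps$.

\subsubsection{Step 1: a-priori estimates and convergence of a subsequence}
The energy inequality gives
\begin{equation}\label{eq:apriori}
\sup_{t\le T}\Big(\|u^\eps\|^2+\|Q^\eps\|_{H^1}^2+\|S(Q^\eps)\|_{L^1}\Big)+\int_{\Omega_T}|\nabla u^\eps|^2+\cM^\eps H^\eps:H^\eps+\eps|H^\eps|^2\le C .
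\end{equation}
Apply \eqref{eq:entropy} with $\ell=\ell_0$ and $\delta=\delta_0$. Since $w$ is bounded on $\{S\le\ell_0+1\}$, we get from \eqref{eq:a} that
\[
\int_{\Omega_T}w^\eps\le C+C\int_{\Omega_T}a^\eps\le C+C\Big(\int_{\Omega_T}w^\eps\Big)^{1/2}.
\]
The left-hand side is finite, and therefore
\begin{equation}\label{eq:wa}
\int_{\Omega_T}w^\eps+(a^\eps)^2\le C .
\end{equation}

By \eqref{eq:Mbound} and \eqref{eq:Qeps}, $\partial_tQ^\eps$ is bounded in $L^2L^{3/2}$. The stress and $u^\eps\otimes u^\eps$ are bounded in $L^2L^1$. So $\partial_tu^\eps$ is bounded in $L^2Y'$, where $Y$ is the closure in $H^3$ of the divergence-free test fields. Along a subsequence,
\[
u^\eps\to u\ \text{ in }L^2L^2\cap C_wL^2,\qquad Q^\eps\to Q\ \text{ in }C([0,T];L^2)\text{ and a.e.},
\]
and the derivatives converge weakly in the spaces in which they are bounded. By Fatou's lemma, $Q\in\cK$ a.e.\ and $w(Q)\in L^1(\Omega_T)$.

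\subsubsection{Step 2: uniform integrability}
We claim that
\begin{equation}\label{eq:ui}
\lim_{\ell\to\infty}\limsup_{\eps\to0}\int_{\Omega_T\cap\{S(Q^\eps)\ge\ell+1\}}w^\eps=0 .
\end{equation}
Fix $\delta\le\delta_0$ and $\ell\ge\max\{\ell_0,1\}$, and consider \eqref{eq:entropy} with $t=T$. By \eqref{eq:apriori}, the set $\{S(Q^\eps)>\ell\}$ has measure at most $C/\ell$. By \eqref{eq:wa}, the second term on the right is thus at most $C\delta^{-1}\ell^{-1/2}$, and the square of the third is at most
\[
C\int_{\Omega_T}w^\eps\,\mathbf 1_{\{S(Q^\eps)\le\ell+1,\ Q^\eps\notin\cK_\delta\}} .
\]
For fixed $\ell$, this integrand is bounded uniformly in $\eps$. Its upper limit is a.e.\ at most $w(Q)\mathbf 1_{\{\lambda_{\min}\le\delta/3\}}$, where $\lambda_{\min}$ refers to the limit $Q$. The reverse Fatou lemma gives
\begin{multline*}
\limsup_{\eps\to0}\int_{\Omega_T\cap\{S(Q^\eps)\ge\ell+1\}}w^\eps\le C\int_\Omega(S(Q_0)-\ell)_++\frac C{\delta\sqrt\ell}\\
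+C\Big(\int_{\Omega_T\cap\{\lambda_{\min}\le\delta/3\}}w(Q)\Big)^{1/2},
\end{multline*}
with $C$ independent of $\ell$ and $\delta$. Let $\ell\to\infty$, and then $\delta\to0$. Since $w(Q)\in L^1$ and $\lambda_{\min}>0$ a.e., this proves \eqref{eq:ui}.

As $w$ is bounded on each sublevel set of $S$, the sequence $w^\eps$ is uniformly integrable. By Lemma~\ref{lem:deg}, so is $S'(Q^\eps)$. The same holds for $\Delta Q^\eps$, because \eqref{eq:a} and \eqref{eq:wa} give
\[
\int_E|\Delta Q^\eps|\le C\Big(\int_Ew^\eps\Big)^{1/2}\qquad\text{for every measurable }E\subset\Omega_T .
\]
The theorems of Vitali and Dunford--Pettis now yield
\begin{equation}\label{eq:L1}
S'(Q^\eps)\to S'(Q),\qquad\Delta Q^\eps\rightharpoonup\Delta Q,\qquad H^\eps\rightharpoonup H\qquad\text{in }L^1(\Omega_T).
\end{equation}

\subsubsection{Step 3: strong convergence of the gradient}
Take $R=Q^\eps-Q$ in \eqref{eq:green} for $Q^\eps$:
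\[
\int_0^T(\nabla Q^\eps,\nabla Q^\eps-\nabla Q)=-\int_0^T(\Delta Q^\eps,Q^\eps-Q).
\]
On the right, $\Delta Q^\eps$ is uniformly integrable, while $Q^\eps-Q$ is bounded and tends to zero a.e. So the right-hand side tends to zero. Together with weak convergence, this gives $\nabla Q^\eps\to\nabla Q$ in $L^2(\Omega_T)$. Hence $\nabla Q^\eps\odot\nabla Q^\eps\to\nabla Q\odot\nabla Q$ in $L^1(\Omega_T)$.

\subsubsection{Step 4: equations and energy inequality}
By \eqref{eq:L1} and Lemma~\ref{lem:weak}, the terms $\cM^\eps H^\eps$, $\cM^\eps\nabla u^\eps$ and $\cT_{Q^\eps}\nabla u^\eps$ converge weakly in $L^1$ to the corresponding terms for $(u,Q)$. By \eqref{eq:apriori}, $\eps H^\eps\to0$ in $L^2$. The products $u^\eps\cdot\nabla Q^\eps$ and $u^\eps\otimes u^\eps$ converge in $L^1$. We can therefore pass to the limit in \eqref{eq:green}, \eqref{eq:Qeps} and \eqref{eq:mom}.

For every $t$ we have $u^\eps(t)\rightharpoonup u(t)$ in $L^2$, and $Q^\eps(t)\to Q(t)$ weakly in $H^1$ and strongly in $L^2$. Hence $\cE[u(t),Q(t)]\le\liminf\cE[u^\eps(t),Q^\eps(t)]$. The dissipation is lower semicontinuous by Lemma~\ref{lem:weak}. This gives \eqref{eq:energy}, and $(u,Q)$ is a weak solution. \qed

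\subsection{Proof of Theorem \ref{thm:ws}: weak-strong uniqueness}\label{sec:proof2}
We use the relative energy method \cite{Daf}. The relative dissipation gives too little control near $\partial\cK$, and Proposition~\ref{prop:entropy} with $\eps=0$ supplies what is missing.

Let $(u,Q)$ be a weak solution with the same data as $(\wt u,\wt Q)$. A tilde marks quantities evaluated at $(\wt u,\wt Q)$, and constants may depend on this pair. Put
\begin{gather*}
v:=u-\wt u,\qquad R:=Q-\wt Q,\qquad Z:=H-\wt H,\qquad z:=(\cM Z:Z)^{1/2}\in L^2(\Omega_T),\\
N:=F'(Q)-F'(\wt Q)-F''(\wt Q)R,\qquad W:=2\cP\cM(\nabla u+\gamma H).
\end{gather*}

\subsubsection{Step 1: the region near the physical boundary}
Choose $\ell\ge\ell_0$ and $\delta\le\delta_0$ such that $S(\wt Q)\le\ell-1$ and $\wt Q\in\cK_{2\delta}$ everywhere. Define
\[
\cB:=\{S(Q)\ge\ell+1\},\qquad\cB':=\{S(Q)>\ell\}\cup\{Q\notin\cK_\delta\}.
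\]
Then $\cB\subset\cB'$, and $|R|\ge c>0$ on $\cB'$. On the set $\{S(Q)\le\ell+1\}$, the weight $w$ is bounded, and $\cT$ and $F$ are evaluated in a compact convex set on which they are smooth. With Lemma~\ref{lem:deg}, it follows that
\begin{equation}\label{eq:lip}
|\cM-\wt\cM|+|\cT-\wt\cT|\le C|R|,\qquad|N|\le C|R|^2+Cw\mathbf 1_\cB,\qquad|Z|\le Cz+C\sqrt w\,z\,\mathbf 1_\cB .
\end{equation}

We also have $a\le C(z+\sqrt w)$ and $S(Q_0)\le\ell$. So \eqref{eq:entropy} gives
\[
\int_{\Omega_t\cap\cB}w\le C\int_{\Omega_t\cap\cB'}(1+|\nabla v|+z)+C\int_{\Omega_t\cap\cB}\sqrt w .
\]
We absorb the last term by Young's inequality and use $1\le C|R|$ on $\cB'$. The result is
\begin{equation}\label{eq:bad}
\int_{\Omega_t\cap\cB}w\le C\,\Lambda(t),\qquad\Lambda(t):=\int_{\Omega_t}|R|\,(|R|+|\nabla v|+z).
\end{equation}

\subsubsection{Step 2: relative energy inequality}
Define
\begin{align*}
\cR&:=\int_\Omega\frac\rho2|v|^2+\frac L2|\nabla R|^2+F(Q)-F(\wt Q)-F'(\wt Q):R\\
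&\phantom{:}=\cE[u,Q]+\cE[\wt u,\wt Q]-\rho(u,\wt u)-L(\nabla Q,\nabla\wt Q)-\int_\Omega\big(2F(\wt Q)+F'(\wt Q):R\big).
\end{align*}
The last three terms are absolutely continuous in time. Take $\varphi=\wt u$ in \eqref{eq:mom}, and test the equation for $\wt u$ with $u$. This gives
\[
-\frac d{dt}\rho(u,\wt u)=-\rho(v\cdot\nabla\wt u,v)+(\Sigma,\nabla\wt u)+(\wt\Sigma,\nabla u).
\]
By \eqref{eq:green} for both solutions, $\frac d{dt}(\nabla Q,\nabla\wt Q)=-(\partial_tQ,\Delta\wt Q)-(\Delta Q,\partial_t\wt Q)$. Hence the last two terms of $\cR$ have derivative
\[
(\partial_tQ,\wt H)+(\partial_t\wt Q,H+N)=(W-u\cdot\nabla Q,\wt H)+(\wt W-\wt u\cdot\nabla\wt Q,H+N).
\]

We first collect the transport and Ericksen terms. Using \eqref{eq:green} with the test function $\wt u\cdot\nabla\wt Q$, and integrating by parts, we find
\begin{align*}
(\wt H,u\cdot\nabla\wt Q)&=-L(\nabla\wt Q\odot\nabla\wt Q,\nabla u),\\
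(\wt u\cdot\nabla\wt Q,\Delta Q)+(\wt u\cdot\nabla Q,\Delta\wt Q)&=-(\nabla\wt Q\odot\nabla Q+\nabla Q\odot\nabla\wt Q,\nabla\wt u),\\
(\wt u\cdot\nabla R,F'(\wt Q))+(\wt u\cdot\nabla\wt Q,F'(Q))&=(\wt u\cdot\nabla\wt Q,N).
\end{align*}
These identities, and the second one with $\wt Q$ in place of $Q$, show that
\begin{multline*}
-(u\cdot\nabla Q,\wt H)-(\wt u\cdot\nabla\wt Q,H+N)-L(\nabla Q\odot\nabla Q,\nabla\wt u)-L(\nabla\wt Q\odot\nabla\wt Q,\nabla u)\\
=-(v\cdot\nabla R,\wt H)-L(\nabla R\odot\nabla R,\nabla\wt u).
\end{multline*}
The other terms are combined with \eqref{eq:energy} for the two solutions, using that $\cM$ and $\cT$ are self-adjoint. We arrive at
\begin{equation}\label{eq:rel}
\begin{aligned}
\cR(t)&+\int_0^t\nu\|\nabla v\|^2+\zeta(\cT\nabla v,\nabla v)+2\gamma\|z\|^2\\
&\le\int_0^t-\rho(v\cdot\nabla\wt u,v)-(v\cdot\nabla R,\wt H)-L(\nabla R\odot\nabla R,\nabla\wt u)+(\wt W,N)\\
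&\quad+\int_0^t\big(\zeta(\wt\cT-\cT)\nabla\wt u+2(\cM-\wt\cM)\wt H,\nabla v\big)+2\big((\wt\cM-\cM)(\nabla\wt u+\gamma\wt H),Z\big).
\end{aligned}
\end{equation}

\subsubsection{Step 3: conclusion}
By \eqref{eq:lip}, Young's inequality and \eqref{eq:bad}, the right-hand side of \eqref{eq:rel} is at most
\[
\gamma\int_0^t\|z\|^2+C\int_0^t\big(\|v\|^2+\|\nabla R\|^2\big)+C\Lambda(t).
\]
Next, $\partial_tR+u\cdot\nabla R=W-\wt W-v\cdot\nabla\wt Q$. By \eqref{eq:Mbound} and \eqref{eq:lip}, $|W-\wt W|\le C(|R|+|\nabla v|+z)$. Testing with $R$ gives
\[
\|R(t)\|^2\le C\int_0^t\|v\|^2+C\Lambda(t).
\]
Since $S$ is convex, $\cR\ge\frac\rho2\|v\|^2+\frac L2\|\nabla R\|^2-\frac{|\alpha|}2\|R\|^2$. We add $1+|\alpha|$ times the estimate for $\|R\|^2$ to \eqref{eq:rel}, and absorb the terms of $\Lambda$ that contain $\nabla v$ and $z$ by Young's inequality. The bounded function $y:=\|v\|^2+\|R\|_{H^1}^2$ then satisfies $y(t)\le C\int_0^ty$. By Gronwall's lemma, $y\equiv0$. \qed

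\appendix
\section{Formal derivation of the equation for \texorpdfstring{$Q$}{Q}}\label{app}
This appendix recalls the calculation of \cite{Doi,FSL,HLWZZ}. It is not used in the proofs.

Let $f(t,x,m)$ be the probability density of rods with orientation $m$, let $\av{\cdot}$ be the mean with respect to $f$, and put $Q=\av{m\otimes m}-\frac13I$. Doi's equation with rotational diffusivity $\gamma/2$ and the one-constant Marrucci--Greco potential is
\[
\partial_tf+u\cdot\nabla f=\dv_m\Big(\frac\gamma2\big(\nabla_mf+f\nabla_mU\big)-f\,P_m(\nabla u)m\Big),\qquad U:=-m\cdot(\alpha Q+L\Delta Q)m,
\]
where $P_m=I-m\otimes m$ and the derivatives in $m$ are taken on the sphere. For $C\in\bS$ we have $\nabla_m(m\cdot Cm)=2P_mCm$ and $\Delta_m(m\cdot Cm)=-6\,m\cdot Cm$. Testing with $m\cdot Cm$ therefore gives
\[
(\partial_tQ+u\cdot\nabla Q):C=2\big\langle P_m(\nabla u+\gamma\alpha Q+\gamma L\Delta Q)m\cdot P_mCm\big\rangle-3\gamma\,Q:C .
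\]
Replacing the fourth moment of $f$ by $\cT_Q$ turns this into
\[
\partial_tQ+u\cdot\nabla Q=2\cP\cM_Q(\nabla u+\gamma\alpha Q+\gamma L\Delta Q)-3\gamma Q .
\]
By (C2), this is \eqref{eq:Q}. In the same way, $-2\cM_QH=3Q-2\cM_Q(\alpha Q+L\Delta Q)$ is the closed form of Doi's elastic stress.
\end{document}
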